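\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\noindent\underline{Proof of Lemma \ref{#1}.}\\}
\newcommand{\cqfd}{\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{On the Boltzmann equation for Haldane statistics:\\
global solutions up to the energy-critical exponent.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
The Boltzmann equation for quasi-particles with Haldane statistics is considered on a torus of dimension $k\leq 3$, with velocities in $\R^3$, large data, and cut-off kernels bounded by a multiple of $|v-v_*|^\gamma$. Global existence, uniqueness and stability of strong solutions are proved for $\gamma\leq 1$ if $k=1$, for $\gamma<\frac12$ if $k=2$, and for $\gamma\leq-\frac13$ if $k=3$. The earlier global theory required $\gamma<-3$. The results cover hard spheres in a slab, bounded kernels in two space dimensions, and the energy-critical exponent in three. The Fermi-Dirac equation is included.

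\section{The Haldane Boltzmann equation and earlier results.}

Haldane \cite{H} described elementary excitations by an exclusion rule with a parameter $\alpha$, which interpolates between bosons ($\alpha=0$) and fermions ($\alpha=1$). The corresponding kinetic equation was derived in \cite{BBM}. For $0<\alpha\leq1$, $k\in\{1,2,3\}$ and $\T^k=\R^k/\mathbb{Z}^k$, its Cauchy problem is
\begin{equation}\label{eq}
\partial_tf+\bar v\cdot\nabla_xf=Q(f),\quad f(0,\cdot,\cdot)=f_0,\qquad (t,x,v)\in\R_+\times\T^k\times\R^3,
\end{equation}
where $\bar v=(v_1,\dots,v_k)$ and
\begin{align*}
&Q(f)=\int_{\R^3\times S^2}B\,\big(f'f'_*F(f)F(f_*)-ff_*F(f')F(f'_*)\big)\,dv_*dn,\\
&F(y)=(1-\alpha y)^\alpha(1+(1-\alpha)y)^{1-\alpha}.
\end{align*}
Here $f_*$, $f'$, $f'_*$ stand for $f$ evaluated at $v_*$, $v'=v-((v-v_*)\cdot n)n$ and $v'_*=v+v_*-v'$.

The space-homogeneous problem was solved in \cite{A}, and the slab problem with two-dimensional velocities in \cite{AN1}. The work closest to ours is that of Arkeryd and Nouri \cite{AN2} on (\ref{eq}). They consider bounded kernels that vanish for small relative velocities and for nearly grazing or head-on collisions. They obtain well-posedness locally in time for $k=1$, and globally in time for $k\leq3$ when $B\leq c|v-v_*|^{-3-\eta}$ with $\eta>0$.

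For fermions, Dolbeault \cite{D} proved global existence and uniqueness with integrable kernels. Lions \cite{L} obtained weak solutions for more general kernels, without uniqueness. Li \cite{Li} treated soft potentials and data of large amplitude, under a smallness condition on the defect mass, energy and entropy. Recently Golding and Henderson \cite{GH} constructed global smooth solutions of the Landau-Fermi-Dirac equation at the Coulomb exponent $\gamma=-3$, and asked for which $\gamma$ the exclusion principle gives global regularity in that model. A bound on $f$ does not by itself prevent singularities. For the classical Boltzmann equation with $\sqrt3<\gamma\leq2$, the mass density can blow up while $f$ stays bounded \cite{JSWZZ}.

The present paper combines the exclusion bound $f\leq\frac1\alpha$ with the conservation of energy and the dispersion of the free flow. The reach of these tools is indicated by scaling. A cloud with $f$ of order one and speeds of order $\lambda$ has mean free path $\lambda^{-2-\gamma}$. A cube of that side contains an energy of order $\lambda^{5-k(2+\gamma)}$. The energy is therefore critical at $\gamma=\frac5k-2$. We treat all subcritical exponents $\gamma\leq1$, and the critical one for $k=3$.

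\section{The main results.}

Let $\cos\theta=n\cdot\frac{v-v_*}{|v-v_*|}$ and $\jb v=(1+|v|^2)^{1/2}$. The kernel is a measurable function $B(|v-v_*|,|\cos\theta|)$ satisfying Grad's cut-off condition
\begin{equation}\label{hB}
0\leq B\leq B_0|v-v_*|^\gamma|\cos\theta|,\qquad -3<\gamma\leq1 .
\end{equation}
For the initial value, set $m_0(v)=\operatorname{ess\,sup}_xf_0(x,v)$ and assume
\begin{align}
&0\leq f_0\leq\tfrac1\alpha,\qquad E:=\int\jb v^2f_0\,dxdv<\infty,\qquad m_0\in L^1(\R^3),\label{h0}\\
&\jb v^7m_0\in L^1(\R^3)\quad\text{if }\gamma>0.\label{h7}
\end{align}
Nothing more is needed for $\alpha=1$. For $\alpha<1$ the function $F$ is not Lipschitz at $\frac1\alpha$, and three further conditions are used to move the solution away from that value. For some $u_0,\epsilon_0>0$ let
\[
b_R(\theta)=\one_{\{\epsilon_0\leq|\cos\theta|\leq1-\epsilon_0\}}\operatorname*{ess\,inf}_{u_0\leq u\leq R}B(u,|\cos\theta|),\qquad c_R=\int b_R\,dn .
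\]
If $\alpha<1$, it is assumed that
\begin{align}
&c_R>0\quad\text{for all }R>u_0,\label{hc}\\
&\operatorname{ess\,inf}_xf_0(x,v)>0\quad\text{for a.a. }v,\label{hpos}\\
&\text{either}\quad\inf_Rc_R>0\quad\text{or}\quad\limsup_{|v|\to\infty}m_0(v)<\tfrac1\alpha .\label{hinf}
\end{align}
Throughout, $p=\frac{10}9$ and $f^\sharp(t,x,v)=f(t,x+t\bar v,v)$. A velocity weight $w$ and a local density $\mathcal N$ are defined by
\[
\begin{array}{lll}
w=1,&\mathcal N(f)=\int f\,dv&\text{if }k\leq2\text{ and }\gamma\leq0,\\[2pt]
w=\jb v^2,&\mathcal N(f)=\int\jb v^3f\,dv&\text{if }k\leq2\text{ and }\gamma>0,\\[2pt]
w=1,&\mathcal N(f)=\int f^p\,dv&\text{if }k=3.
\end{array}
\]

\begin{definition}\label{def}
A function $f$ with values in $[0,\frac1\alpha]$ is a strong solution on $[0,T]$ if
\begin{equation}\label{adm}
M:=\sup_{t\leq T}\Big(\int\jb v^2f(t)\,dxdv+\operatorname{ess\,sup}_x\mathcal N(f(t,x,\cdot))\Big)<\infty,
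\end{equation}
$f^\sharp\in C^1([0,T];L^1(\T^k\times\R^3))$, and $\frac d{dt}f^\sharp=Q(f)^\sharp$. It is global if this holds for every $T$.
\end{definition}

\begin{theorem}\label{th1}
Let $k=1$ and $\gamma\leq1$, or $k=2$ and $\gamma<\frac12$. Assume (\ref{hB})-(\ref{h7}), and also (\ref{hc})-(\ref{hinf}) if $\alpha<1$. Then (\ref{eq}) has a unique global strong solution $f$. Its mass, momentum and energy are constant. Every strong solution $g$ on $[0,T]$, with any initial value, satisfies
\begin{equation}\label{stab}
\sup_{t\leq T}\int w|f-g|(t)\,dxdv\leq C\int w|f_0-g(0)|\,dxdv,
\end{equation}
where $C$ depends on $g$ only through its bound (\ref{adm}).
\end{theorem}

\begin{theorem}\label{th2}
Let $k=3$ and $\gamma\leq-\frac13$. Assume (\ref{hB})-(\ref{h0}), and also (\ref{hc})-(\ref{hinf}) if $\alpha<1$. Then all the conclusions of Theorem \ref{th1} hold.
\end{theorem}

\noindent\underline{\bf Remarks.}\\
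The bound (\ref{adm}) for $f$ is controlled by $T$, $E$ and the norms of $m_0$ in (\ref{h0})-(\ref{h7}). For $\gamma\leq0$ it grows at most exponentially in $T$. Uniqueness is asserted in the class (\ref{adm}), which contains the solutions constructed in \cite{AN2}.

The kernels of the local theorem in \cite{AN2} satisfy (\ref{hB}) with $\gamma=0$. Theorem \ref{th1} makes that result global and extends it to $k=2$. It also covers hard spheres, $B=|(v-v_*)\cdot n|$, in the slab. Theorem \ref{th2} replaces the exponent $-3-\eta$ of the global theorem in \cite{AN2} by $-\frac13$, and does not need the hypothesis $|v|^2m_0\in L^1$ made there. The kernel is not required to vanish near special angles or at small relative velocities.

Conditions (\ref{hc}) and (\ref{hpos}) come from \cite{AN2}, whereas (\ref{hinf}) is additional. It holds for hard spheres and Maxwellian kernels, and for any kernel when $m_0$ tends to zero at infinity. It makes the initial layer estimate uniform in $v\in\R^3$, as our Gronwall argument requires.

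The most desirable statement would be global well-posedness for $k=3$ with all bounded kernels, or with hard spheres. That problem is energy-supercritical, and it is neither proved nor disproved here. The range $\gamma\geq\frac12$ for $k=2$, including its endpoint, is also left open.

The initial layer method is due to \cite{AN1,AN2}. Dispersion in the Duhamel formula was used for the classical equation with small relative entropy in \cite{DHWY}. For hard potentials we use Povzner's inequality \cite{P} and the energy-weighted $L^1$ estimate of the homogeneous theory \cite{DB}. The critical case rests on adding up contributions from separated scales at one final time, an idea used for the Navier-Stokes equations in \cite{T}.

\medskip
Section \ref{s3} introduces approximations and estimates the gain term. Their local densities are bounded in Section \ref{s4} for $k\leq2$, and in Section \ref{s5} for $k=3$. Section \ref{s6} gives existence, uniqueness and stability, and Section \ref{s7} the conservation laws.

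\section{Preliminaries on the approximations and the gain term.}\label{s3}

The constants $C$, $c$ depend only on $\alpha,B_0,\gamma,E$. The constants $C_T$, $c_T$ may also depend on $T$, $B$ and $f_0$. None of them depends on the approximation index $j$. The norm of $L^1(\T^k\times\R^3)$ is written $\|\cdot\|_1$. We work with Borel functions defined everywhere. The datum $f_0$ is changed on a null set so as to lie between its essential infimum and supremum in $x$.

For $\tau\in\R$ and $q\geq1$, set
\[
\rho_\tau g(x)=\int g(x-\tau\bar v,v)\,dv,\qquad [g]_q=\sup_{\tau\in\R,\,x\in\T^k}\big(\rho_\tau(|g|^q)(x)\big)^{1/q}.
\]
The norm $[g]_q$ is invariant under the free flow and under translations in $v$. It is at most $\|\sup_x|g|\|_{L^q(\R^3)}$. For $g\geq0$, and $\chi\geq0$ on $\R^k$, the substitution $y=\bar\xi-z$ gives
\begin{equation}\label{conv}
\int_{\R^k}\int_{\R^3}\chi(\bar\xi-z)\,g(x-\tau z,\xi)\,d\xi dz=\int_{\R^k}\chi(y)\,\rho_\tau g(x+\tau y)\,dy .
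\end{equation}
A ball of radius $r$ covers each point of $\T^k$ at most $C(1+r^k)$ times. Hence, for $\phi\geq0$,
\begin{equation}\label{disp}
\int_{|y|<\eta}\phi(x+\tau y)\,dy\leq C\min\big\{\eta^k\sup\phi,\ (\eta^k+|\tau|^{-k})\|\phi\|_{L^1(\T^k)}\big\}.
\end{equation}
For $\phi=\rho_\tau g$ one has $\sup\phi\leq[g]_1$ and $\|\phi\|_{L^1}=\|g\|_1$.

For an integer $j\geq1$, let $Q_j$ be the collision operator formed with
\[
B_j=B\,\one_{\{|v-v_*|\leq j\}},\qquad F_j(y)=\min\{F(y),\,j(1-\alpha y)\}.
\]
Write $Q_j(f)=F_j(f)\tilde\nu_j-f\nu_j$, with
\[
\tilde\nu_j=\int B_jf'f'_*F_j(f_*)\,dv_*dn,\qquad\nu_j=\int B_jf_*F_j(f')F_j(f'_*)\,dv_*dn .
\]
The functions $F_j$ are concave and Lipschitz, and converge uniformly to $F$. They satisfy $F_j(0)=1$, $F_j(y)\leq F(y)\leq C(1-\alpha y)^\alpha$, and $F_j\geq\frac12$ on $[0,\frac1{2\alpha}]$. By concavity, the slope of a chord through $a$ is at most $F'(0)\leq1$, and at least the slope of the chord from $a$ to $\frac1\alpha$. Thus
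\begin{equation}\label{Flip}
|F_j(a)-F_j(b)|\leq C(1-\alpha a)^{\alpha-1}|a-b|,\qquad a,b\in[0,\tfrac1\alpha],\quad a<\tfrac1\alpha .
\end{equation}
The same holds for $F$. For $\alpha=1$ we have $F_j=F$, and there is no restriction on $a$. The usual collision symmetries give, for $Q$ and likewise for $Q_j$,
\begin{equation}\label{weak}
\int Q(f)\phi\,dv=\frac12\int Bff_*F(f')F(f'_*)(\phi'+\phi'_*-\phi-\phi_*)\,dvdv_*dn .
\end{equation}
Finally, let $f_{0,j}=f_0$ for $|v|\leq\frac j2$, and $f_{0,j}=\min\{f_0,\frac1{2\alpha}\}$ for $|v|>\frac j2$.

\begin{lemma}\label{approx}
The problem $\partial_tf_j+\bar v\cdot\nabla_xf_j=Q_j(f_j)$, $f_j(0)=f_{0,j}$, has a global solution with values in $[0,\frac1\alpha]$, and $\|\jb v^2f_j(t)\|_1\leq E$. If $\ell\geq0$ and $\jb v^\ell m_0\in L^1$, then $\int\jb v^\ell\sup_xf_j\,dv$ is locally bounded in time, for each $j$. The map $t\mapsto[f_j(t)]_p$ is continuous.
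\end{lemma}
\pf{approx}
Replace $f$ inside $Q_j$ by its projection on $[0,\frac1\alpha]$. Since $\int B_jdv_*dn<\infty$, the resulting operator is globally Lipschitz for the supremum norm. Picard iteration along characteristics gives a global solution. The operator is non-negative where $f\leq0$ and non-positive where $f\geq\frac1\alpha$, so the projection is inactive.

Bounding $f'_*$ by $\frac1\alpha$ shows that the gain term is at most $\mu_j*f_j$, a convolution in $v$ with a finite, compactly supported measure. The loss term is at most a $j$-dependent constant times $f_j$. Iterating the Duhamel inequality gives $f_j(t,x,\cdot)\leq\sum_{i\geq0}\frac{t^i}{i!}\mu_j^{*i}*m_0$. It also gives the local boundedness of $\|\jb v^2f_j\|_1$. This last quantity is then constant, by (\ref{weak}). Moreover $[Q_j(f_j)]_p$ is locally bounded in time, which gives the continuity.\cqfd

Set $\Gamma(f)=\int Bf'f'_*\,dv_*dn$. For all $x$ and $\tau_0$, and with $\tau=\tau_0+t-s$,
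\begin{equation}\label{duh}
f_j(t,x-\tau_0\bar v,v)\leq f_j(0,x-(\tau_0+t)\bar v,v)+C\int_0^t\Gamma(f_j)(s,x-\tau\bar v,v)\,ds .
\end{equation}
To estimate $\Gamma$, introduce for $\lambda\in\{1,2,4,\dots\}$ the bilinear operators
\begin{align*}
G_\lambda(g,h)(v)&=\int_{|\xi-\zeta|<2\lambda}g(\xi)h(\zeta)\,\delta\big((\xi-v)\cdot(\zeta-v)\big)\,d\xi d\zeta\\
&=\int\frac{g(v+y)}{|y|}\int_{z\perp y,\ |y|^2+|z|^2<4\lambda^2}h(v+z)\,dzdy .
\end{align*}
Integrals containing $\delta$ are understood through the coarea formula. Sums over $\lambda$ always run over these dyadic values.

\begin{lemma}\label{gain}
Let $f$, $h$ be functions of $v$ with values in $[0,\frac1\alpha]$. Let $0\leq\ell\leq3$, $g=\jb v^\ell f$, and $g_\lambda=g\one_{\{|v|\geq\lambda/2\}}$. There is a compactly supported $\kappa\in L^1(\R^3)$, depending only on $\gamma$, such that
\begin{equation}\label{dec}
\jb v^\ell\,\Gamma(f)\leq C\,\kappa*g+C\sum_\lambda\lambda^{\gamma-1}G_\lambda(g_\lambda,f).
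\end{equation}
If $r=2\lambda$, or if $h$ is supported in a ball of radius $r$, then
\begin{equation}\label{lin}
G_\lambda(g,h)(v)\leq Cr^2\int_{|y|<2\lambda}\frac{g(v+y)}{|y|}\,dy .
\end{equation}
Moreover,
\begin{align}
&G_\lambda(f,h)(v)\leq C\Big(\int_{|y|<2\lambda}f^p(v+y)\,dy\Big)^{2/3}\Big(\int_{|z|<2\lambda}h^p(v+z)\,dz\Big)^{2/3},\label{bil}\\
&\int Bf'f'_*\big(\jb{v'}^2+\jb{v'_*}^2\big)\,dv_*dn\leq C\jb v^2\Big(1+\int\jb\xi^3f(\xi)\,d\xi\Big)^{4/3}.\label{bilw}
\end{align}
\end{lemma}
\pf{gain}
Put $y=v'-v$ and $z=v'_*-v$. Then $y\perp z$ and $|v-v_*|=|y-z|$. Carleman's representation \cite{C} reads
\[
|v-v_*||\cos\theta|\,dv_*dn=2\,\delta(y\cdot z)\,dydz .
\]
By (\ref{hB}),
\begin{equation}\label{carl}
\Gamma(f)(v)\leq2B_0\int f(\xi)f(\zeta)|\xi-\zeta|^{\gamma-1}\delta\big((\xi-v)\cdot(\zeta-v)\big)\,d\xi d\zeta .
\end{equation}
On $\{|\xi-\zeta|<1\}$, replace $\gamma$ by $\gamma_0=\min\{\gamma,-2\}$, bound $f(\zeta)$ by $\frac1\alpha$, and integrate over $z\perp y$. This gives the first term of (\ref{dec}), with $\kappa(y)=|y|^{\gamma_0}\one_{\{|y|<1\}}$. On $\{\lambda\leq|\xi-\zeta|<2\lambda\}$ we may by symmetry take $|\xi|\geq|\zeta|$. Then $|\xi|\geq\frac\lambda2$ and $|v|\leq\sqrt2|\xi|$, which proves (\ref{dec}). In (\ref{lin}), the $z$-integral runs over a planar set of area at most $\pi r^2$.

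We next use the theorem of Oberlin and Stein \cite{OS} that the Radon transform is bounded from $L^{3/2}(\R^2)$ to $L^3(S^1\times\R)$. It implies
\begin{equation}\label{funk}
\int_{S^2\times S^2}U(\omega)V(\omega')\,\delta(\omega\cdot\omega')\,d\omega d\omega'\leq C\|U\|_{L^{3/2}}\|V\|_{L^{3/2}}.
\end{equation}
Indeed, by compactness and rotation it is enough to consider $\omega$ parallel to $(a,b,1)$ and $\omega'$ parallel to $(c,1,d)$, with $a,b,c,d$ small. Orthogonality then means that $(a,b)$ lies on the line $b=-ca-d$, and all Jacobians are comparable to one.

In polar coordinates, $G_\lambda(f,h)(v)$ is at most the left-hand side of (\ref{funk}) with $U(\omega)=\int_0^{2\lambda}f(v+r\omega)\,rdr$, and with $V$ defined from $h$ in the same way. Let $m=\int_0^{2\lambda}f^p(v+r\omega)\,r^2dr$. Splitting at $r_0$ and using H\"older's inequality,
\[
U\leq Cr_0^2+Cm^{9/10}r_0^{-7/10}.
\]
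The choice $r_0=m^{1/3}$ gives $U^{3/2}\leq Cm$, and (\ref{bil}) follows.

For (\ref{bilw}), insert the weight in (\ref{carl}). The region $|\xi-\zeta|<1$ contributes at most $C\jb v^2$. Elsewhere $|\xi-\zeta|^{\gamma-1}\leq1$, and $\jb{v+r\omega}^2\leq2\jb v^2+2r^2$. The part containing $\jb v^2$ is covered by (\ref{bil}), letting $\lambda\to\infty$. For the other part, apply (\ref{funk}) with $U=\int_0^\infty f(v+r\omega)\,r^3dr$. A splitting as above gives $U^{3/2}\leq C\int_0^\infty f(v+r\omega)\,r^5dr$. Therefore
\[
\|U\|_{L^{3/2}}\leq C\Big(\int f(\xi)|\xi-v|^3d\xi\Big)^{2/3}\leq C\jb v^2\Big(\int\jb\xi^3f\,d\xi\Big)^{2/3},
\]
which completes the proof.\cqfd

\section{Control of the mass density in one and two space dimensions.}\label{s4}

In this section and the next, $f$ denotes $f_j$. A solution for $k=1$ is also a solution for $k=2$ that is independent of $x_2$, with the same norms. So the estimates for $k=2$ apply to $k=1$ as well.

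\begin{lemma}\label{low}
Let $k=1$ and $\ell=1$, or let $k=2$, $\gamma<\frac12$ and $\ell\in\{0,\frac12\}$. If $\jb v^\ell m_0\in L^1$, then
\[
[\jb v^\ell f_j(t)]_1\leq Ce^{Ct}\big(1+\|\jb v^\ell m_0\|_{L^1}\big),\qquad t\geq0 .
\]
\end{lemma}
\pf{low}
Let $g=\jb v^\ell f$, $T_1\leq1$, and $N=1+\sup_{t\leq T_1}[g(t)]_1$, which is finite. By (\ref{duh}) and (\ref{dec}),
\begin{equation}\label{Nineq}
N\leq1+[g(0)]_1+CT_1N+C\sup_{t\leq T_1,\,\tau_0,\,x}\ \sum_\lambda\int_0^tJ_\lambda\,ds,
\end{equation}
where
\[
J_\lambda=\lambda^{\gamma-1}\int G_\lambda(g_\lambda,f)(s,x-\tau\bar v,v)\,dv,\qquad\tau=\tau_0+t-s.
\]
We shall choose $T_1$, depending only on $\alpha,B_0,\gamma,E$, so that the last two terms of (\ref{Nineq}) add up to at most $\frac N2$. The lemma then follows by repeating the estimate on successive intervals of length $T_1$. Note that $\|g_\lambda(s)\|_1\leq C\lambda^{\ell-2}$.

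\smallskip\noindent\emph{The case $k=1$.}
The integral of $\delta((\xi-v)\cdot(\zeta-v))$ in $(v_2,v_3)$ is at most $\pi$, and vanishes unless $|\xi_1-v_1|\leq|\xi-\zeta|$. Also $\int_{|\zeta-\xi|<2\lambda}f\,d\zeta\leq C\min\{N,\lambda^3\}$. By (\ref{conv}) and (\ref{disp}),
\begin{align*}
J_\lambda&\leq C\min\{N,\lambda^3\}\,\min\big\{\lambda N,\ (\lambda+|\tau|^{-1})\|g_\lambda(s)\|_1\big\}\\
&\leq CN\lambda\|g_\lambda(s)\|_1+CN^{9/10}\lambda^{3/10}(\lambda N)^{1/10}(\lambda|\tau|)^{-9/10}.
\end{align*}
The last term equals $CN\lambda^{-1/2}|\tau|^{-9/10}$. Since $\sum_\lambda\lambda\|g_\lambda(s)\|_1\leq CE$, we get $\sum_\lambda\int_0^tJ_\lambda ds\leq CNT_1^{1/10}$, as required.

\smallskip\noindent\emph{The case $k=2$.}
Here $\int\delta((\xi-v)\cdot(\zeta-v))\,dv_3=\Phi_+^{-1/2}$, understood as zero for $\Phi\leq0$, with
\[
\Phi=\tfrac14|\xi-\zeta|^2-\big|\bar v-\tfrac12(\bar\xi+\bar\zeta)\big|^2=\tfrac14(\xi_3-\zeta_3)^2-(\bar\xi-\bar v)\cdot(\bar\zeta-\bar v).
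\]
Consequently
\[
J_\lambda=\lambda^{\gamma-1}\int_{\R^2}\int_{|\xi-\zeta|<2\lambda}g_\lambda(s,x-\tau\bar v,\xi)\,f(s,x-\tau\bar v,\zeta)\,\Phi_+^{-1/2}\,d\xi d\zeta d\bar v ,
\]
and only $|\bar\xi-\bar v|<2\lambda$ contributes. The function $\Phi$ is affine in $\bar\zeta$, with slope $|\bar\xi-\bar v|$. Let $h$ take values in $[0,\frac1\alpha]$ and be supported in a ball of radius $r$. Then, for $\beta>0$,
\begin{equation}\label{sub}
\int_{0<\Phi<\beta}h\,\Phi^{-1/2}d\zeta\leq\frac{Cr^2\beta^{1/2}}{|\bar\xi-\bar v|},\qquad
\int h\,\Phi_+^{-1/2}d\zeta\leq Cr\Big(\frac{\int h\,d\zeta}{|\bar\xi-\bar v|}\Big)^{1/2}.
\end{equation}
The second bound follows from the first by adding $\beta^{-1/2}\int h$ and optimizing in $\beta$. Apply it to the dyadic pieces $\frac r2\leq\jb\zeta<r$ of $f$ with $r\leq\lambda$, whose masses are at most $CNr^{-\ell}$. Apply it also to the piece $\jb\zeta\geq\lambda$, $|\zeta-\xi|<2\lambda$. Summing gives
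\begin{equation}\label{sub2}
\int_{|\zeta-\xi|<2\lambda}f\,\Phi_+^{-1/2}d\zeta\leq C\lambda^{1-\ell/2}N^{1/2}|\bar\xi-\bar v|^{-1/2}.
\end{equation}

Write $J_\lambda=J'_\lambda+J''_\lambda$, where $J'_\lambda$ is the part with $|\bar\xi-\bar v|<|\tau|^{-1}$. Decompose it into shells $\frac\eta2\leq|\bar\xi-\bar v|<\eta$ with $\eta\in2^{\mathbb Z}$. By (\ref{sub2}), (\ref{conv}) and (\ref{disp}),
\[
J'_\lambda\leq C\lambda^{\gamma-\ell/2}N^{1/2}\sum_{\eta\leq2\lambda}\eta^{-1/2}\min\{\eta^2N,\ \tau^{-2}\lambda^{\ell-2}\}.
\]
Since $\int_\R\min\{a,b\tau^{-2}\}\,d\tau=4\sqrt{ab}$, this yields
\begin{equation}\label{Jp}
\int_0^tJ'_\lambda\,ds\leq C\lambda^{\gamma-1/2}N .
\end{equation}

The term $J''_\lambda$ vanishes unless $2\lambda|\tau|\geq1$. By the first bound in (\ref{sub}), together with (\ref{conv}) and (\ref{disp}), its part with $\Phi<\beta$ is at most
\[
C\lambda^{\gamma+1}\beta^{1/2}\sum_{|\tau|^{-1}\leq\eta\leq2\lambda}\eta\,\|g_\lambda\|_1\leq C\lambda^{\gamma+2}\beta^{1/2}\|g_\lambda\|_1 .
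\]
In the part with $\Phi\geq\beta$, take $x'=x-\tau\bar v\in\T^2$ as variable. The $\bar v$-integral becomes an integral in $x'$ of $\tau^{-2}$ times a sum over the lattice $\bar v\in\tau^{-1}(x-x'+\mathbb Z^2)$. For fixed $\xi,\zeta$, the set $\{\Phi>0\}$ is a disc of radius less than $\lambda$. It meets at most $4\lambda|\tau|$ rows of the lattice. Along a row, $\Phi$ has the form $a^2-u^2$. By monotonicity on each half of the row, the sum of $\Phi^{-1/2}\one_{\{\Phi\geq\beta\}}$ over the row is at most $\pi|\tau|+2\beta^{-1/2}$. So this part is at most
\[
C\lambda^\gamma\big(1+|\tau|^{-1}\beta^{-1/2}\big)N\|g_\lambda\|_1 .
\]
With $\beta=\lambda^{-2}|\tau|^{-1}$ we obtain
\begin{equation}\label{Jpp}
J''_\lambda\leq CN\lambda^{\gamma+\ell-1}(1+|\tau|^{-1/2}).
\end{equation}

Finally, $J_\lambda\leq C\lambda^4N$ by (\ref{lin}). Use this for $\lambda\leq\lambda_0$, and use (\ref{Jp})-(\ref{Jpp}) for $\lambda>\lambda_0$. As $\gamma<\frac12$ and $\gamma+\ell<1$,
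\[
\sum_\lambda\int_0^tJ_\lambda\,ds\leq CN\big(\lambda_0^4T_1+\lambda_0^{\gamma-1/2}+T_1^{1/2}\big).
\]
It remains to take $\lambda_0$ large, and then $T_1$ small.\cqfd

For $\gamma\leq0$, the case $\ell=0$ bounds $\mathcal N(f_j)$. Hard potentials need higher moments.

\begin{lemma}\label{hard}
Under the assumptions of Theorem \ref{th1} with $\gamma>0$,
\[
\|\jb v^7f_j(t)\|_1+[\jb v^3f_j(t)]_1\leq C_T,\qquad t\leq T .
\]
\end{lemma}
\pf{hard}
Lemma \ref{low} gives $[\jb v^\gamma f]_1\leq C_T$. For $|v_*|\leq|v|$,
\[
B\,\big(\jb{v'}^7+\jb{v'_*}^7-\jb v^7\big)\leq B\,\big((\jb v^2+\jb{v_*}^2)^{7/2}-\jb v^7\big)\leq C\jb v^{5+\gamma}\jb{v_*}^2\leq C\jb v^7\jb{v_*}^\gamma .
\]
By (\ref{weak}), $\frac d{dt}\|\jb v^7f\|_1\leq C_T\|\jb v^7f\|_1$. This proves the first bound.

Now use (\ref{Nineq}) with $k=2$ and $\ell=3$, so that $\|g_\lambda\|_1\leq C_T\lambda^{-4}$. The second bound in (\ref{sub}), with $r=2\lambda$ and $\int f\,d\zeta\leq C_T$, gives
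\[
J_\lambda\leq C_T\lambda^\gamma\sum_{\eta\leq2\lambda}\eta^{-1/2}\big(\eta^2\lambda^{-4}+\min\{\eta^2N,\tau^{-2}\lambda^{-4}\}\big).
\]
Thus $\int_0^tJ_\lambda ds\leq C_T\lambda^{\gamma-3/2}N^{1/2}$, and
\[
N\leq1+[g(0)]_1+CT_1N+C_TN^{1/2}.
\]
Choose $T_1$ with $CT_1\leq\frac12$, and repeat the estimate up to time $T$.\cqfd

\section{Control of the local density in three space dimensions.}\label{s5}

Let $k=3$ and $\gamma\leq-\frac13$. At $\gamma=-\frac13$, large relative velocities no longer come with a small factor, and the absorption used above fails. Instead we show that growth of $[f]_p$ forces energy to concentrate at a corresponding speed. A fixed amount of that energy then leaves without colliding again. This can only happen for a bounded number of separated speeds.

Set
\[
\Lambda(t)=\sup_{s\leq t}[f(s)]_p^{p/3},\qquad\Lambda_0=1+(4[f(0)]_p)^{p/3},
\]
and note that $\frac3p=\frac{27}{10}$.

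\begin{lemma}\label{conc}
There are $T_1\in\,]0,1]$, $K\geq2$ and $c_1>0$, depending only on $\alpha,B_0,\gamma,E$, with the following property. If $t\leq T_1$ and $\Lambda:=\Lambda(t)\geq\Lambda_0$, then for some $s\leq t$ and $x_0\in\T^3$,
\begin{equation}\label{cell}
\int_Sf(s,x,v)\,dxdv\geq\frac{c_1}{\Lambda^2},\qquad
S=\Big\{\operatorname{dist}(x,x_0)\leq K\Lambda^{-5/3},\ \ \frac\Lambda K\leq|v|\leq K\Lambda\Big\}.
\end{equation}
\end{lemma}
\pf{conc}
Choose $t'\leq t$, $\tau_0$ and $x_0$ such that the $L^p_v$ norm of $f(t',x_0-\tau_0v,v)$ is at least $\frac34\Lambda^{27/10}$. Put $\tau=\tau_0+t'-s$ and $f_\lambda=f\one_{\{|v|\geq\lambda/2\}}$. For $0\leq h\leq f$, define
\begin{align*}
&J_\lambda(h)=\lambda^{-4/3}\big\|G_\lambda(f_\lambda,h)(s,x_0-\tau v,v)\big\|_{L^p_v},\\
&A_\lambda(h)=\lambda^{-3}\int_{|y|<2\lambda}\rho_\tau\big(h^p(s)\big)(x_0+\tau y)\,dy .
\end{align*}
Since $[f(0)]_p\leq\frac14\Lambda^{27/10}$, it follows from (\ref{duh}), (\ref{dec}) and Minkowski's inequality that
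\begin{equation}\label{start}
\tfrac12\Lambda^{27/10}\leq CT_1\Lambda^{27/10}+C\sum_\lambda\int_0^{t'}J_\lambda(f)\,ds .
\end{equation}
By (\ref{disp}),
\begin{equation}\label{Abound}
A_\lambda(h)\leq C\min\big\{\Lambda^3,\ (1+|\tau\lambda|^{-3})\|h(s)\|_1\big\},\qquad\|f_\lambda(s)\|_1\leq C\lambda^{-2}.
\end{equation}
Let $a(v)$ and $b(v)$ be the two integrals in (\ref{bil}) for the pair $(f_\lambda,h)$, evaluated at $(s,x_0-\tau v)$. As in (\ref{conv}), $\int a\,dv=\lambda^3A_\lambda(f_\lambda)$ and $\int b\,dv=\lambda^3A_\lambda(h)$. Also $b\leq C\min\{\Lambda,\lambda\}^3$. H\"older's inequality gives
\[
\int(ab)^{20/27}dv\leq\Big(\int a\,dv\Big)^{20/27}\Big(\int b\,dv\Big)^{7/27}(\sup b)^{13/27}.
\]
Hence
\begin{equation}\label{Jmain}
J_\lambda(h)\leq C\lambda^{41/30}A_\lambda(f_\lambda)^{2/3}A_\lambda(h)^{7/30}\min\{\Lambda,\lambda\}^{13/10}.
\end{equation}

\smallskip\noindent\emph{The times with $|\tau|\lambda>1$.}
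Split $f=h_1+h_2$, with $h_1=f\one_{\{|v|>r\}}$ and $r=\lambda^{1/10}$. By (\ref{Abound}), $A_\lambda(f_\lambda)\leq C\lambda^{-2}$ and $A_\lambda(h_1)\leq Cr^{-2}$. So (\ref{Jmain}) gives
\[
J_\lambda(h_1)\leq C\lambda^{1/30}r^{-7/15}\Lambda^{13/10}=C\lambda^{-1/75}\Lambda^{13/10}.
\]
For $h_2$, use (\ref{lin}) and Jensen's inequality for the measure $|y|^{-1}dy$ on $\{|y|<2\lambda\}$, whose mass is $C\lambda^2$. This gives
\[
J_\lambda(h_2)\leq C\lambda^{-4/3}r^2\lambda^{1/5}\Big(\int_{|y|<2\lambda}\rho_\tau(f_\lambda^p)(x_0+\tau y)\,\frac{dy}{|y|}\Big)^{9/10}.
\]
The last integral is at most $C\Lambda^3$ over $|y|<1$. Over the remaining $y$ it is at most $\lambda^3A_\lambda(f_\lambda)\leq C\lambda$. Thus
\[
J_\lambda(h_2)\leq C\lambda^{-14/15}(\Lambda^3+\lambda)^{9/10}\leq C\lambda^{-1/30}\Lambda^{27/10}.
\]
Both bounds are summable in $\lambda$. These times therefore contribute at most $CT_1\Lambda^{27/10}$ to (\ref{start}). Fix $T_1$ so that this contribution and the first term on the right of (\ref{start}) add up to at most $\frac14\Lambda^{27/10}$.

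\smallskip\noindent\emph{The times with $|\tau|\lambda\leq1$.}
Introduce
\[
\tau_\lambda=\Lambda^{-1}\lambda^{-5/3},\qquad
\omega_\lambda=\min\Big\{\frac\lambda\Lambda,\Big(\frac\Lambda\lambda\Big)^{3/10}\Big\},\qquad
X_\lambda(s)=\big(\Lambda^{-3}A_\lambda(f_\lambda)\big)^{2/3}\one_{\{|\tau|\lambda\leq1\}} .
\]
With $A_\lambda(f)\leq C\Lambda^3$, inequality (\ref{Jmain}) becomes $J_\lambda(f)\leq C\Lambda^{27/10}\omega_\lambda\tau_\lambda^{-1}X_\lambda$. So (\ref{start}) and (\ref{Abound}) yield
\[
\sum_\lambda\omega_\lambda\int_0^{t'}X_\lambda(s)\,\frac{ds}{\tau_\lambda}\geq c,\qquad X_\lambda(s)\leq C\min\Big\{1,\frac{\tau_\lambda^2}{\tau^2}\Big\}.
\]
Consider the contributions to this sum for which $\lambda/\Lambda$ or $|\tau|/\tau_\lambda$ lies outside $[K_0^{-1},K_0]$. They add up to at most $CK_0^{-3/10}$. Fix $K_0$ so that this is at most $\frac c2$. Since $\sum_\lambda\omega_\lambda\leq C$, there are $\lambda$ and $s$ such that
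\[
\frac\lambda\Lambda,\ \frac{|\tau|}{\tau_\lambda}\in[K_0^{-1},K_0],\qquad|\tau|\lambda\leq1,\qquad A_\lambda(f_\lambda)\geq c'\Lambda^3,
\]
where $c'>0$ depends only on $\alpha,B_0,\gamma,E$.

Change variables from $y$ to $x_0+\tau y$ in $A_\lambda(f_\lambda)$. The ball of radius $2|\tau|\lambda\leq2$ covers the torus a bounded number of times, and $f^p\leq Cf$. So the mass of $f(s)$ in the set
\[
\big\{(x,v);\ |v|\geq\tfrac\lambda2,\ \operatorname{dist}(x+\tau v,x_0)<2|\tau|\lambda\big\}
\]
is at least $c|\tau\lambda|^3\Lambda^3\geq2c_1\Lambda^{-2}$, for some $c_1>0$. Take $K_1^2=E/c_1$. The velocities $|v|>K_1\Lambda$ carry a mass at most $c_1\Lambda^{-2}$. On the rest of the set,
\[
\operatorname{dist}(x,x_0)\leq|\tau|(2\lambda+K_1\Lambda)\leq C\Lambda^{-5/3}.
\]
This proves (\ref{cell}) for a suitable $K$.\cqfd

\begin{lemma}\label{escape}
There is $c_2>0$, depending only on $\alpha,B_0,\gamma,E$, such that if (\ref{cell}) holds for some $s\leq T_1$ and $\Lambda\geq1$, then
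\[
\int_{\Lambda/K\leq|v|\leq K\Lambda}|v|^2f(T_1,x,v)\,dxdv\geq c_2 .
\]
\end{lemma}
\pf{escape}
Let $\mathcal E(t,x)=\int|v|^2f\,dv$. Since $f\leq\frac1\alpha$, splitting the integrals at an optimal radius gives
\[
\int|v-v_*|^{-1/3}f_*\,dv_*\leq C\Big(\int f\,dv\Big)^{8/9},\qquad\int f\,dv\leq C\mathcal E^{3/5}.
\]
Hence $\nu_j\leq C(1+\mathcal E^{8/15})$, uniformly in $v$.

Let $S'$ be the product of the Euclidean balls $|x-x_0|\leq K\Lambda^{-5/3}$ and $|v|\leq K\Lambda$. Its measure is $C\Lambda^{-2}$, and its projection to $\T^3\times\R^3$ contains $S$. For $\sigma>0$, consider the mean of $\mathcal E(s+\sigma,x+\sigma v)$ over $S'$. Integrating first in $x$ bounds it by $C\Lambda^5$. Integrating first in $v$ and using (\ref{disp}) bounds it by $C(1+(\sigma\Lambda)^{-3})$. Set
\[
D(x,v)=\int_0^{T_1-s}\nu_j(s+\sigma,x+\sigma v,v)\,d\sigma .
\]
By Jensen's inequality,
\[
\int_SD\,dxdv\leq\frac C{\Lambda^2}\int_0^1\big(1+\min\{\Lambda^{8/3},(\sigma\Lambda)^{-8/5}\}\big)\,d\sigma\leq\frac{C_1}{\Lambda^2},
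\]
as is seen by splitting the last integral at $\sigma=\Lambda^{-8/3}$.

Let $D_0=\frac{2C_1}{\alpha c_1}$. By Chebyshev's inequality and $f\leq\frac1\alpha$, the set $S\cap\{D>D_0\}$ carries at most $\frac12c_1\Lambda^{-2}$ of the mass of $f(s)$. On the rest of $S$, dropping the gain term gives
\[
f(T_1,x+(T_1-s)v,v)\geq e^{-D_0}f(s,x,v).
\]
The free flow preserves both the measure and $|v|$. So the lemma holds with $c_2=\frac12c_1K^{-2}e^{-D_0}$.\cqfd

\begin{lemma}\label{three}
For all $t\geq0$, $[f_j(t)]_p\leq Ce^{Ct}(1+\|m_0\|_{L^1})$.
\end{lemma}
\pf{three}
The function $\Lambda(t)$ is continuous, and $\Lambda(0)<\Lambda_0$. So each value $\Lambda_i=(2K)^{2i}\Lambda_0$, $i\geq0$, that does not exceed $\Lambda(T_1)$ is attained on $[0,T_1]$. By Lemmas \ref{conc} and \ref{escape}, each such value leaves an energy at least $c_2$ in the shell $\Lambda_i/K\leq|v|\leq K\Lambda_i$ at time $T_1$. These shells are disjoint, so there are at most $E/c_2$ of them. Consequently $\Lambda(T_1)\leq C\Lambda_0$, that is
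\[
\sup_{t\leq T_1}[f(t)]_p\leq C(1+[f(0)]_p).
\]
Repeat this on successive intervals of length $T_1$, and use $[f_{0,j}]_p\leq C(1+\|m_0\|_{L^1})$.\cqfd

\section{Well-posedness of the Cauchy problem.}\label{s6}

Assume the hypotheses of Theorem \ref{th1} or of Theorem \ref{th2}, and fix $T>0$. By Lemmas \ref{low}, \ref{hard} and \ref{three}, the $f_j$ satisfy (\ref{adm}) uniformly in $j$.

Any function $f$ of $v$ with $0\leq f\leq\frac1\alpha$ and $\mathcal N(f)\leq M$ satisfies
\begin{align}
&\lambda^{\gamma-1}G_\lambda(f_\lambda,f)\leq\frac{C_M}\lambda,\qquad\Gamma(f)\leq C_M,\label{Gb}\\
&\int Bw_*f_*\,dv_*dn+\int Bf'f'_*(w'+w'_*)\,dv_*dn\leq C_Mw,\label{nub}
\end{align}
where $f_\lambda=f\one_{\{|v|\geq\lambda/2\}}$. Indeed, (\ref{Gb}) follows from (\ref{bil}) and (\ref{dec}), using $\int f_\lambda dv\leq C_M\lambda^{-3}$ when $\gamma>0$. The second integral in (\ref{nub}) is covered by (\ref{Gb}) or by (\ref{bilw}). The first is immediate for $k\leq2$. For $k=3$ it follows from H\"older's inequality, since $|u|^{-1/3}$ belongs to $L^{10}(\{|u|>1\})$.

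The proof has three steps: an initial layer estimate, the convergence of the approximations, and the comparison of two solutions.

\medskip\noindent\underline{First step: the initial layer.}

\begin{lemma}\label{tail}
As $|v|\to\infty$, $\Gamma(f_j)(t,x,v)$ tends to zero uniformly in $j$, $t\leq T$ and $x$.
\end{lemma}
\pf{tail}
Let $\epsilon>0$. In (\ref{dec}), use (\ref{Gb}) for large $\lambda$ and (\ref{lin}) for the others. Truncate the resulting integrable convolution kernel at a large height. Since $f_j\leq\frac1\alpha$, this gives
\begin{equation}\label{loc}
\Gamma(f_j)(v)\leq\epsilon+C_\epsilon\int_{|y|<R_\epsilon}f_j(v+y)\,dy,
\end{equation}
with constants independent of $j$, $t\leq T$ and $x$. So it is enough to show that $I=\int_{|y|<R}f_j(t,x,v+y)\,dy$ tends to zero uniformly, for each fixed $R$. By (\ref{duh}) and (\ref{loc}),
\[
I\leq\int_{|y|<R}m_0(v+y)\,dy+CTR^3\epsilon+CC_\epsilon\int_0^t\int_{|y|<R}\psi\big(s,x-(t-s)(\bar v+\bar y)\big)\,dyds,
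\]
where $\psi(s,x)=\int_{|\xi-v|<R+R_\epsilon}f_j(s,x,\xi)\,d\xi$. The function $\psi$ is uniformly bounded, and $\int\psi\,dx\leq4E|v|^{-2}$ for large $|v|$. By (\ref{disp}), the inner integral is at most $C_{R,\epsilon}\min\{1,(1+(t-s)^{-k})|v|^{-2}\}$. Let $|v|\to\infty$, and then $\epsilon\to0$.\cqfd

\begin{lemma}\label{layer}
If $\alpha<1$, there are $j_T$ and $c_T>0$ such that $1-\alpha f_j(t,x,v)\geq c_Tt$ for $j\geq j_T$, $t\leq T$ and all $(x,v)$.
\end{lemma}
\pf{layer}
Under the second alternative in (\ref{hinf}), choose $V$ and $\vartheta>0$ such that $1-\alpha f_{0,j}\geq2\vartheta$ for $|v|>V$. Under the first, take $V=\frac j2$ and $\vartheta=\frac14$. After increasing $V$ in the former case and $j$ in the latter, Lemma \ref{tail} and (\ref{duh}) give $1-\alpha f_j\geq\vartheta$ for $|v|>V$ and $t\leq T$.

We next bound $\nu_j$ from below for $|v|\leq V$. Fix $(t,x)$ and let $Z=\{\xi;\ f_j(t,x,\xi)>\frac1{2\alpha}\}$. By (\ref{adm}), $|Z|\leq Z_T$ for a constant $Z_T$ independent of $j,t,x$. We have $|v'-v|=|v-v_*||\cos\theta|$ and $|v'_*-v|=|v-v_*||\sin\theta|$. Polar coordinates around $v$ and rotation invariance then give, for every $R$,
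\[
\int b_R\big(\one_Z(v')+\one_Z(v'_*)\big)\,dv_*dn=|Z|\int b_R\big(|\cos\theta|^{-3}+|\sin\theta|^{-3}\big)\,dn\leq2\epsilon_0^{-3}Z_Tc_R .
\]
Therefore
\begin{equation}\label{good}
\int b_R\,\one_{\{v'\notin Z,\ v'_*\notin Z\}}\,dn\geq\frac{c_R}2
\end{equation}
for all $v_*$ outside a set of measure at most $4\epsilon_0^{-3}Z_T$.

Choose $R_0$ so that the ball $|v_*|\leq R_0$ has volume $4\epsilon_0^{-3}Z_T+\frac43\pi u_0^3+1$, and let $R=V+R_0$. Then $R\leq j$ for large $j$. The ball contains a set of measure at least one on which (\ref{good}) holds and $u_0\leq|v-v_*|\leq R$. By (\ref{nub}), $\nu_j\leq C_T$ on this ball, so that there
\[
f_j(t,x,v_*)\geq c_T\,\underline m(v_*),\qquad\underline m=\min\big\{\operatorname{ess\,inf}_xf_0,\tfrac1{2\alpha}\big\}.
\]
By (\ref{hpos}), the integrals of $\underline m$ over the subsets of the ball of measure at least one have a positive lower bound. Since $F_j(f_j)\geq\frac12$ outside $Z$, it follows that $\nu_j\geq c_Tc_R$ for $|v|\leq V$. Under either alternative in (\ref{hinf}), this is at least a constant $\nu_0>0$ independent of $j$.

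For $|v|\leq V$, the function $h=(1-\alpha f_j)^\sharp$ satisfies, by (\ref{Gb}),
\[
\frac{dh}{dt}\geq-C_Th^\alpha+(1-h)\nu_0 .
\]
So there is $h_1>0$ such that $\frac{dh}{dt}\geq\frac{\nu_0}4$ whenever $h\leq h_1$. Hence $h(t)\geq\min\{\frac14\nu_0t,h_1\}$, and the lemma follows.\cqfd

\noindent\underline{Second step: existence.}

\begin{lemma}\label{comp}
Let $f$, $g$ be functions of $v$ with values in $[0,\frac1\alpha]$, with $\mathcal N(f),\mathcal N(g)\leq M$ and $wf,wg\in L^1$. Then
\begin{equation}\label{hol}
\int|Q(f)-Q(g)|\,dv\leq C_M\int w|f-g|\,dv+C\int\Gamma(g)|f-g|^\alpha dv .
\end{equation}
Let $0<\epsilon\leq1$, and suppose that $1-\alpha f\geq\epsilon$ or that $\alpha=1$. Then
\begin{equation}\label{sgn}
\int\big(Q(f)-Q(g)\big)\,w\operatorname{sgn}(f-g)\,dv\leq C_M\epsilon^{\alpha-1}\int w|f-g|\,dv ,
\end{equation}
and the same holds for each $Q_j$.
\end{lemma}
\pf{comp}
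Set $d=f-g$ and $H=|F(f)-F(g)|$. Then
\[
ff_*F(f')F(f'_*)-gg_*F(g')F(g'_*)=(df_*+gd_*)F(f')F(f'_*)+Y,
\]
with $|Y|\leq Cgg_*(H'+H'_*)$. Insert this in (\ref{weak}), with $\phi=w\operatorname{sgn}d$. Since $w'+w'_*=w+w_*$,
\[
d\,(\phi'+\phi'_*-\phi-\phi_*)\leq|d|(w'+w'_*-w+w_*)=2|d|w_*,
\]
and symmetrically for $d_*$. By (\ref{nub}), the terms containing $d$ or $d_*$ contribute at most $C_M\int w|d|\,dv$. After exchanging primed and unprimed variables, the contribution of $Y$ is at most
\[
C\int H\Big(\int Bg'g'_*(w'+w'_*)\,dv_*dn\Big)dv\leq C_M\int wH\,dv .
\]
Now (\ref{Flip}) gives (\ref{sgn}). For (\ref{hol}), use the same decomposition with $\phi=\operatorname{sgn}(Q(f)-Q(g))$, together with $H\leq C|d|^\alpha$.\cqfd

For $g=f_i(t)$, with $i$ arbitrary and $t\leq T$, (\ref{nub}) gives
\[
\|w(Q_j(g)-Q(g))\|_1\leq C\int_{|v-v_*|>j}Bgg_*(w+w_*)\,dxdvdv_*dn+C_T\|F_j-F\|_\infty .
\]
In the integral, one of the two speeds exceeds $\frac j2$. The integral is therefore at most $C_Tj^{-2}$, by the energy bound if $\gamma\leq0$ and by Lemma \ref{hard} if $\gamma>0$. So the right-hand side is at most some $\epsilon_j$ tending to zero, uniformly in $i$ and $t$.

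Write $Q_j(f_j)-Q_i(f_i)=(Q_j(f_j)-Q_j(f_i))+(Q_j(f_i)-Q_i(f_i))$. By Lemma \ref{layer} and (\ref{sgn}), for large $j$,
\[
\frac d{dt}\|w(f_j-f_i)\|_1\leq C_Tt^{\alpha-1}\|w(f_j-f_i)\|_1+\epsilon_i+\epsilon_j .
\]
The function $t^{\alpha-1}$ is integrable on $[0,T]$, and $\|w(f_{0,j}-f_0)\|_1\to0$. Hence $(f_j)$ converges in $C([0,T];L^1(w\,dxdv))$ to some $f$ with $f(0)=f_0$. By Fatou's lemma, $f$ satisfies (\ref{adm}). If $\alpha<1$, it also satisfies $1-\alpha f\geq c_Tt$ almost everywhere.

For $g$ satisfying (\ref{adm}), $\Gamma(g)$ is bounded in $L^1\cap L^\infty(\T^k\times\R^3)$, by (\ref{Gb}) and (\ref{nub}). So (\ref{hol}) and H\"older's inequality give
\[
\|Q(f)-Q(g)\|_1\leq C_M\big(\|w(f-g)\|_1+\|f-g\|_1^\alpha\big).
\]
It follows that $Q_j(f_j)\to Q(f)$ in $L^1$, uniformly on $[0,T]$, and that $Q(f)$ is continuous in time with values in $L^1$. Passing to the limit along characteristics shows that $f$ is a strong solution on $[0,T]$. As $T$ is arbitrary, $f$ is global.

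\medskip\noindent\underline{Third step: uniqueness and stability.}

\smallskip\noindent
Let $g$ be any strong solution on $[0,T]$. By (\ref{nub}), $wQ(f)$ and $wQ(g)$ are bounded in $L^1$. Inequality (\ref{sgn}) needs the initial layer estimate for $f$ only, and gives
\[
\frac d{dt}\|w(f-g)\|_1\leq C_{T,M}\,t^{\alpha-1}\|w(f-g)\|_1 .
\]
Gronwall's lemma proves (\ref{stab}), and in particular uniqueness.

\section{Conservation of mass, momentum and energy.}\label{s7}

\begin{lemma}\label{cons}
The mass, momentum and energy of a strong solution are constant in time.
\end{lemma}
\pf{cons}
It follows from (\ref{adm}) and (\ref{nub}) that
\[
\sup_{t\leq T}\int Bff_*\big(\jb v^2+\jb{v_*}^2\big)\,dxdvdv_*dn<\infty .
\]
The weight $\jb v^2+\jb{v_*}^2$ is unchanged in a collision. So both the gain and the loss term are bounded in $L^1(\jb v^2dxdv)$. The equation may therefore be integrated against $\phi=1$, $v$ and $|v|^2$. For these functions the right-hand side of (\ref{weak}) vanishes.\cqfd

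This completes the proofs of Theorems \ref{th1} and \ref{th2}.

\begin{thebibliography}{99}
\bibitem{A} L. Arkeryd, A quantum Boltzmann equation for Haldane statistics and hard forces; the space-homogeneous initial value problem, Comm. Math. Phys. 298 (2010), 573-583.
\bibitem{AN1} L. Arkeryd, A. Nouri, Well-posedness of the Cauchy problem for a space-dependent anyon Boltzmann equation, SIAM J. Math. Anal. 47 (2015), 4720-4742.
\bibitem{AN2} L. Arkeryd, A. Nouri, On a Boltzmann equation for Haldane statistics, Kinet. Relat. Models 12 (2019), 323-346; arXiv:1711.10357.
\bibitem{BBM} R. K. Bhaduri, R. S. Bhalerao, M. V. N. Murthy, Haldane exclusion statistics and the Boltzmann equation, J. Stat. Phys. 82 (1996), 1659-1668.
\bibitem{C} T. Carleman, Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz, Almqvist \& Wiksell, Uppsala, 1957.
\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, Comm. Math. Phys. 38 (1974), 331-340.
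\bibitem{D} J. Dolbeault, Kinetic models and quantum effects: a modified Boltzmann equation for Fermi-Dirac particles, Arch. Rational Mech. Anal. 127 (1994), 101-131.
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, Arch. Ration. Mech. Anal. 225 (2017), 375-424.
\bibitem{GH} W. Golding, C. Henderson, Global smooth solutions to the inhomogeneous Landau-Fermi-Dirac equation, arXiv:2608.31071.
\bibitem{H} F. D. M. Haldane, Fractional statistics in arbitrary dimensions: a generalization of the Pauli principle, Phys. Rev. Lett. 67 (1991), 937-940.
\bibitem{JSWZZ} N. Jiang, F. Shao, D. Wei, Z. Zhang, K. Zhou, On blow-up for the cut-off Boltzmann equation with very hard potentials, arXiv:2611.02970.
\bibitem{Li} Z. Li, Existence and uniqueness of solutions to the Fermi-Dirac Boltzmann equation for soft potentials, Quart. Appl. Math., doi:10.1090/qam/1681.
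\bibitem{L} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications III, J. Math. Kyoto Univ. 34 (1994), 539-584.
\bibitem{OS} D. M. Oberlin, E. M. Stein, Mapping properties of the Radon transform, Indiana Univ. Math. J. 31 (1982), 641-650.
\bibitem{P} A. Ya. Povzner, On the Boltzmann equation in the kinetic theory of gases, Mat. Sb. 58 (1962), 65-86.
\bibitem{T} T. Tao, Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, Proc. Sympos. Pure Math. 104 (2021), 149-193.
\end{thebibliography}

\end{document}
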